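# Certified reconstruction of the single-photon Fock state at the photon-counting limit by adaptive homodyne detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that homodyne detectors can certify a Fock state with as few pulses as an ideal photon counter, up to a constant factor. Using only passive linear optics and feed-forward, $N$ pulses give a rigorous error bar of order $1/N$ on the infidelity of a nearly perfect source. No photon-number cutoff or trusted non-Gaussian ancilla is assumed. For the single photon, every pulse-by-pulse Gaussian measurement is limited to order $1/\sqrt N$, however its data are analyzed. The scheme merges the pulses into a large cat state at linear cost and looks for events in the dark fringes of its quadrature distribution. It applies to all Fock states except the vacuum, for which we show that such a speed-up is impossible. The results are theoretical, and the constants are not optimized.

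## I. Introduction

Balanced homodyne detection is the standard way of finding the quantum state of a light pulse. Quadratures recorded on many equally prepared pulses are converted into density-matrix elements by averaging pattern functions or by maximizing a likelihood [1–3]. The single photon was first reconstructed from such data by Lvovsky *et al.* [4]. Zavatta, Viciani and Bellini [5] shortened the acquisition by almost three orders of magnitude with a detector running at 82 MHz. They obtained the mixture $(1-\eta)|0\rangle\langle0|+\eta|1\rangle\langle1|$ with $\eta\simeq0.57$, and suggested that better estimators could reduce the data needed for rarer states. Once the detector keeps pace with the source, the remaining question is how many pulses a reconstruction requires.

Let the source emit independent copies of a single-mode state $\rho$, and let $\varepsilon=1-\langle\nu|\rho|\nu\rangle$ be its infidelity with the Fock state $|\nu\rangle$. Confirming $\varepsilon<\varepsilon_0$ with pattern functions takes of order $\varepsilon_0^{-2}$ pulses, even for a perfect source. The more recent homodyne and heterodyne fidelity witnesses [6–8] extend certification to many modes but do not improve this exponent. The optimal scaling $\varepsilon_0^{-1}$ of state verification [9] has been obtained for light with photon-counting measurements [10]. To our knowledge it has not been obtained with Gaussian ones.

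Here we obtain it with beam splitters, phase shifters, vacuum ports and homodyne detectors, whose settings depend on earlier outcomes. Fix $\nu\ge1$, let $0<\delta\le1/3$, and put $\ell=\ln(1/\delta)$. **For every $\rho$, the scheme uses at most $N$ pulses and returns a number $\bar\varepsilon$ such that, with probability at least $1-\delta$,**

$$
\varepsilon\le\bar\varepsilon\le C\left(\varepsilon+\frac{\ell}{N}\right),\tag{1}
$$

**where $C$ depends only on $\nu$.** Suppose in addition that $\rho=(1-\varepsilon)|\nu\rangle\langle\nu|+\varepsilon\tau$ with a known state $\tau$, as in the efficiency fit of Ref. [5]. Then the scheme also gives an estimate $\hat\varepsilon$ that satisfies, with the same confidence,

$$
|\hat\varepsilon-\varepsilon|\le C\left(\sqrt{\frac{\varepsilon\ell}{N}}+\frac{\ell}{N}\right).\tag{2}
$$

No measurement improves the order $\ell/N$ in Eq. (1). We also prove that, for $\nu=1$, Gaussian measurements on separate pulses cannot do better than $\sqrt{\ell/N}$. The gain therefore cannot be obtained by reanalyzing conventional homodyne data.

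Non-Gaussian measurements have previously been built from homodyne detectors and specially prepared ancillas [11]. In the present scheme the untested pulses are their own ancillas. They are assembled into one superposition of two distant peaks, whose interference fringes respond to a single faulty pulse.

## II. Generation of cat states from Fock states

We use the quadrature $\hat x=(\hat a+\hat a^\dagger)/\sqrt2$ and write $\psi_n(x)$ for the real wavefunction of $|n\rangle$. Each incoming pulse first receives an independent, uniformly random phase shift. This leaves $\varepsilon$ unchanged and allows us to take $\rho$ diagonal.

All settings are computed from the measurement record as if the source were perfect. This section and the next analyze the network for a perfect source. The positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $\nu$.

### Elementary operations

By a *coordinate* of a mode we mean any invertible affine function of its quadrature. Changing the coordinate requires no optical operation. A linear combination of the coordinates of several modes is measured by sending them through a real beam-splitter network and homodyning one output. The outcome is distributed as if the coordinates were classical variables, with density equal to the squared joint wavefunction. The conditional state is the restriction of that wavefunction to the observed hyperplane.

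In particular, mixing a mode of coordinate $t$ with the vacuum measures $t+Z/\sqrt\lambda$, where $Z$ is standard normal and the strength $\lambda$ can be chosen freely. After several such weak measurements, let $u$ be the total strength and $Y$ the sum of the outcomes weighted by their strengths. The squared wavefunction has then been multiplied by a factor proportional to

$$
e^{Yt-ut^2/2},\qquad\text{and}\qquad Y=ut+\beta_u\ \text{ in distribution},\tag{3}
$$

where $\beta_u$ is a standard Brownian motion independent of $t$.

### The probe mode

To treat all wrong photon numbers together, we first map a pulse into a space of finite dimension. The device combines quantum scissors [12] with the homodyne Bell measurement of Ref. [13].

A second pulse $|\nu\rangle$ is divided on a balanced beam splitter. One half is mixed with the tested pulse on another balanced beam splitter, and conjugate quadratures of the two outputs are measured, giving $\alpha\in\mathbb C$. If the tested pulse is $|n\rangle$, the other half, which we call the *probe*, is left in

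$$
A_\alpha|n\rangle=\sum_{l=0}^{\nu}\sqrt{\frac{1}{\pi2^{\nu}}\binom{\nu}{l}}\;\langle l|D(\alpha)^\dagger|n\rangle\,|\nu-l\rangle .\tag{4}
$$

Here $D$ is the displacement operator, and $\|A_\alpha|n\rangle\|^2$ is the density of $\alpha$. The matrix element in Eq. (4) is a real number times $e^{i(l-n)\arg\alpha}$. A phase shift by $\arg\alpha$ therefore puts the probe, up to a global phase, in the real span $\mathcal P$ of $\psi_0,\dots,\psi_\nu$. Let $\varphi_\alpha\in\mathcal P$ be its normalized wavefunction for $n=\nu$.

Every error remains visible after this map:

$$
\gamma_n:=\int\big\|(1-|\varphi_\alpha\rangle\langle\varphi_\alpha|)A_\alpha|n\rangle\big\|^2d^2\alpha\ \ge\ c\qquad(n\ne\nu).\tag{5}
$$

Indeed, the ratio of the matrix elements with $l=1$ and $l=0$ is $(n-|\alpha|^2)/\alpha^*$. This differs from its value at $n=\nu$, so each $\gamma_n$ is positive. As $|\alpha|\to\infty$ the term $l=\nu$ dominates $A_\alpha|\nu\rangle$, so $\varphi_\alpha$ tends to the vacuum up to a sign. As $n\to\infty$ the probability of any bounded set of outcomes tends to zero, by dominated convergence. The total vacuum weight of the probe is $2^{-\nu}$ for every $n$. Hence $\gamma_n\to1-2^{-\nu}$, which proves Eq. (5).

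We shall test the probe by comparing its amplitudes at two points, an idea used for qubits in Ref. [14]. A unit vector $\varphi\in\mathcal P$ is a Gaussian times a polynomial of degree at most $\nu$. Call an offset $y\in\{4,8,\dots,12\nu+4\}$ *admissible* if no complex zero of $\varphi$ lies at distance less than $1/2$ from $y+1$ or $y-1$. Each zero excludes at most one offset, so at least $2\nu+1$ are admissible.

For given $y$, admissibility is a closed condition on $\varphi$, by Hurwitz's theorem. Compactness then gives $|\varphi|\ge c$ within distance $1/4$ of $y\pm1$. For every unit $\chi\in\mathcal P$, the ratio $g=\chi/\varphi$ and its derivative are therefore uniformly bounded there.

Let $\chi_\perp$ be the part of $\chi$ orthogonal to $\varphi$. There is an $r_*>0$, depending only on $\nu$, such that at least one admissible $y$ satisfies

$$
|g(x_+)-g(x_-)|\ge c\,\|\chi_\perp\|\quad\text{whenever}\quad|x_\pm-(y\pm1)|\le r_* .\tag{6}
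$$

To prove this, we may assume by linearity that $\chi\perp\varphi$. The numerator of $g(y+1)-g(y-1)$ has degree at most $2\nu$ in $y$. If it vanished at $2\nu+1$ admissible offsets, the rational function $g$ would be periodic and hence constant, contradicting $\chi\perp\varphi$. For each of the finitely many sets of $2\nu+1$ offsets, compactness makes the resulting lower bound uniform in $\varphi$ and $\chi$. The bound on $g'$ extends it to nearby points.

The apparatus chooses $y$ uniformly among the offsets admissible for $\varphi_\alpha$.

### A class of cat states

For $\nu\ge1$, the function $\psi_\nu^2$ has exactly two global maxima $\pm x_*\neq0$, and they are nondegenerate. This follows from the oscillator equation: all local maxima lie in $x^2<2\nu+1$, where $\psi_\nu^2+\psi_\nu'^2/(2\nu+1-x^2)$ increases strictly with $|x|$. Define

$$
V(z)=-\ln\frac{\psi_\nu(x_*z)^2}{\psi_\nu(x_*)^2},\qquad J_d=\{z:\ \big||z|-1\big|\le d\}.
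$$

The function $V$ is even and nonnegative, and it vanishes only at $\pm1$. Fix $0<d\le1/8$ so that $V$ is smooth with $V''>0$ on $J_{2d}$. Outside $J_{d/2}$ we have $V(z)\ge c(1+|z|)$.

Probes and weak measurements contribute further terms. We call $W$ an *auxiliary term* if it and its first three derivatives are bounded by $B$ on $J_{2d}$, and if $W(z)\ge-B(1+|z|)$ everywhere. The probe terms $-\ln\varphi(y+z)^2$ satisfy these conditions with some uniform constant $B_0$. We fix $B\ge B_0$ so that they also hold for $uz^2/2-Yz$ whenever $0\le u\le1$ and $|Y|\le B_0+1$.

Let $k_0$ be a large integer, to be fixed in Sec. III. Until then, $c$, $C$ and $O(\cdot)$ do not depend on it. Put

$$
r_k=\sum_{l=k_0}^k2^{-l/3}<5\cdot2^{-k_0/3},
$$

and take $k_0$ large enough that $r_k<r_*$. A *cat of level $k\ge k_0$* is a mode with a known real wavefunction $f(t)$, where $f^2\propto e^{-U}$ and

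$$
U(t)=\sum_{i=1}^{M}V(z_i(t))+\sum_{i=M+1}^{M+M'}W_i(z_i(t)).\tag{7}
$$

The $W_i$ are auxiliary terms, the $z_i$ are affine functions, and we require:

1. $2^k\le M\le(1+r_k)2^k$ and $M'+1\le3M2^{-k_0}$;
2. $|z_i(\pm1)\mp1|\le r_k$ for every $i$;
3. $|U'(\pm1)|\le B$, $\ |U(1)-U(-1)|\le2^{-k/10}$ and $|\Delta|\le2^{0.9k}$, where $\Delta=U''(1)-U''(-1)$.

Condition 2 gives $|z_i(t)-t|\le r_k\max(1,|t|)$, and condition 1 makes the auxiliary terms a small fraction of the sum. In particular $U(1)\le M(Cr_k^2+3B2^{-k_0})$. For large $k_0$, these two conditions alone imply

$$
\begin{aligned}
&c2^k\le U''(t)\le C2^k,\quad|U'''(t)|\le C2^k&&(t\in J_d),\\
&U(t)-U(1)\ge c2^k(1+|t|)&&(t\notin J_d).
\end{aligned}\tag{8}
$$

With condition 3 and $\kappa=U''(1)$, Taylor's formula gives

$$
U(\pm1+\xi)=U(1)+\tfrac12\kappa\xi^2+O(k^22^{-k/10})\quad\text{for }\xi=O(k2^{-k/2}).\tag{9}
$$

By Eq. (8) and condition 3, $t$ lies within $\frac k22^{-k/2}$ of $+1$ or $-1$, except with probability $O(e^{-ck^2})$. We call such values *typical*. By Eq. (9), each sign of $t$ has probability at most $0.51$. Since $f$ has no zero in $J_d$, the same estimates give, up to a global sign,

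$$
\Big\|f-\frac{G(t-1)+\zeta G(t+1)}{\sqrt2}\Big\|_2=O(k^22^{-k/10}).\tag{10}
$$

Here $G^2$ is the centered normal density of variance $1/\kappa$, and the sign $\zeta$ is known from the record.

### The smallest cats

Cats with $k_0\le k\le2k_0$ are prepared by postselection. Take one probe, with coordinate $t=x-y$, and $2^k$ fresh pulses, with coordinates $z_i=x_i/x_*$. Measure all the differences $z_i-t$, and accept if each has modulus at most $2^{-k}$.

The resulting $U$ has the form (7) with $U'(\pm1)=O(1)$. Its two minima therefore lie at $\pm1+O(2^{-k})$. We *recenter*, that is, we change the coordinate so that the minima are exactly at $\pm1$. Since $V$ is even, we then have $\Delta=O(1)$, and the imbalance $h=U(1)-U(-1)$ obeys $|h|\le2B_0+1$.

Now make one weak measurement with $u=1$. By Eq. (3), it changes $h$ to $h-2Y$ and leaves $\Delta$ unchanged. Accept if $|h-2Y|\le2^{-k/10}$. The result is a cat of level $k$ with $M'=2$ and $\Delta^2\le3^k$.

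The densities involved are bounded below on sets of accepted values of fixed size. The attempt therefore succeeds with probability at least some $p_0>0$, which depends on $k_0$ but not on $\alpha$ or $y$.

## III. Breeding setup

Small cats can be bred into larger ones by interference and conditioning [15–17], and single photons can serve as seeds [18,19]. The usual step keeps only the events in which two cats have equal signs, and its success probability tends to $1/2$. Even with memories and a tree of repeated attempts, as in Ref. [20], doubling the size then costs a factor of four. For Eq. (1) the cost must be linear in the size.

We shall instead measure the relative sign of two cats without revealing either sign, so that both results can be kept. This is a modular quadrature measurement with a comb-shaped ancilla [21]. Combs have been made from cats before [22], and ancillas have been used to raise the success probability of photonic Bell measurements [23]. The additional difficulty here is that our cats are imperfect, and their defects must not accumulate as the levels increase.

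We prove the following property for $k\ge2k_0$, with $j=\lceil k/2\rceil$ and $m=\lfloor k/8\rfloor$.

*Take two cats of level $k$, whose records have any distribution with $\mathbb E\Delta^2\le3^k$, and $m$ cats of level $j$. With probability at least $1-2^{-k/50}$, the three steps below produce a cat of level $k+1$ that contains all the terms (7) of the two larger inputs. Conditioned on success, $\mathbb E\Delta^2\le3^{k+1}$.*

### Merging

Let $t_1,t_2$ be the coordinates of the two large cats, and $t_3,\dots,t_{m+2}$ those of the small ones. Write $k_i\in\{k,j\}$ for their levels. Measure

$$
L(\mathbf t)=t_1+t_2+\sum_{i=1}^m2^it_{i+2}.\tag{11}
$$

Except with probability $O(ke^{-ck^2})$, all the coordinates are typical. The outcome is then within $O(k2^{-k/8})$ of $L(\mathbf s)$, where $\mathbf s$ is the vector of their signs. Rounding to the nearest even integer reveals $L(\mathbf s)$.

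On sign vectors, the last sum in Eq. (11) takes each value congruent to $2$ modulo $4$ in $(-2^{m+1},2^{m+1})$ exactly once. Hence every even integer in this open interval has exactly two preimages $\mathbf s,\mathbf s'$:

- if it is congruent to $2$ modulo $4$, they begin with $(+,-)$ and $(-,+)$;
- if it is divisible by $4$, they begin with $(+,+)$ and $(-,-)$.

We abandon the attempt if the rounded outcome is outside the interval. Only the two constant sign vectors are excluded in this way, and their total probability is at most $2(0.51)^{m+2}$.

Label the preimages so that $s_1=1$, and put $\mathbf b=(\mathbf s+\mathbf s')/2$ and $\mathbf v=(\mathbf s-\mathbf s')/2$. Then $v_1=1$, $v_2=\sigma\in\{\pm1\}$, the other $v_i$ belong to $\{0,\pm1\}$, and $L(\mathbf v)=0$. Measure $m$ further linear forms which, together with $L$, span all the forms vanishing on $\mathbf v$. This determines the numbers

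$$
e_i=t_i-b_i-v_it_1
$$

and leaves a single mode with coordinate $t=t_1$. We abandon the attempt unless $|e_i|\le k2^{-k_i/2}$ for all $i$. Typical coordinates always pass this test.

Cats with $v_i=0$ contribute only constant factors, and $b_i=0$ for the others. The remaining mode is thus described by

$$
U(t)=\sum_{i:\,v_i\ne0}U_i(v_it+e_i).\tag{12}
$$

Equation (8) gives $U'(\pm1)=O(k2^{k/2})$, and $U''\ge c2^k$ near $\pm1$. The two minima therefore lie at $\pm1+O(k2^{-k/2})$, and we recenter.

Where $v_i=-1$, we reverse the signs of the arguments in Eq. (7). This is allowed because $V$ is even and the class of auxiliary terms is invariant under reflection. The values $z(\pm1)$ inherited from a cat of level $l\in\{k,j\}$ have moved by $O(k2^{-l/2})\le2^{-(l+1)/3}$. So condition 2 holds at level $k+1$.

Condition 1 also holds. The small cats add at most $m2^{j+1}\le2^{2(k+1)/3}$ terms $V$. Adding the inequalities for $M'+1$ over at least two cats even leaves room for one new auxiliary term.

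Next apply Eq. (9) to each term of Eq. (12). Near both peaks we obtain the same quadratic, $\sum_{v_i\ne0}[U_i(1)+\kappa_i(v_i\xi+e_i)^2/2]$, with total error $O(k^32^{-k/20})$. The two minimum values therefore differ by

$$
|h|\le T:=2^{-k/24}.\tag{13}
$$

The bound on $U'''$ in Eq. (8), together with the total curvature $O(m2^j)$ of the small cats, gives

$$
\Delta=\Delta_1+\sigma\Delta_2+O(k2^{k/2}).\tag{14}
$$

### Balancing the peak heights

We remove the imbalance by monitoring $t$ weakly until the record cancels it, as in the undoing of a weak measurement [24]. Divide a total strength $T$ into $\lceil2^{k/4}\rceil$ equal steps. Stop as soon as $|h-2Y|\le2^{-(k+1)/10}$, and abandon the attempt if this never happens.

By Eq. (8), $|t|\le2$ except with probability $O(e^{-c2^k})$. In that case the drift in Eq. (3) is at most $2T$. The path $Y$ must then cross $h/2$ if $\beta_u$ reaches distance $3T$ on the side of $h$ before time $T$. By the reflection principle, this fails with probability at most $3\sqrt T$.

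Except with probability $O(e^{-ck^2})$, the path varies by only $O(k2^{-k/8})$ within every step, so the crossing is not missed. Balancing therefore fails with probability $O(2^{-k/48})$.

When it succeeds, it adds the one auxiliary term $ut^2/2-Yt$. It leaves $\Delta$ unchanged and establishes the first two inequalities of condition 3.

### Checking the peak widths

Finally, we abandon the attempt if $|\Delta|>2^{0.9(k+1)}$. This is rare because the sign $\sigma$ in Eq. (14) is random.

Given the input records, $t_1$ and $t_2$ are independent, and for typical coordinates $\sigma$ is the product of their signs. Each value of $\sigma$ therefore occurs with probability at most $0.55$. Restricted to the attempts that reach this check, the expectation of $(\Delta_1+\sigma\Delta_2)^2$ is at most

$$
0.55\,\mathbb E\big[(\Delta_1+\Delta_2)^2+(\Delta_1-\Delta_2)^2\big]\le2.2\cdot3^k .
$$

By Eq. (14), the corresponding expectation of $\Delta^2$ is at most $2.5\cdot3^k$. Markov's inequality bounds the probability of failing the check by $2.5\cdot3^k2^{-1.8k}=O(2^{-k/5})$.

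We now fix $k_0$ so large that all the preceding estimates hold, that the total failure probability is at most $2^{-k/50}$, and that $\sum_{k\ge2k_0}2^{-k/50}\le0.1$. Conditioned on success, $\mathbb E\Delta^2\le2.5\cdot3^k/0.9<3^{k+1}$. This proves the stated property.

### Cost

A *call* of level $k$ repeats attempts with fresh pulses until one succeeds. For $k\le2k_0$ the attempts are those of Sec. II. For higher levels, each attempt obtains its inputs from calls of lower level.

Let $S_k$ be the mean number of input modes used by a call, counting vacuum ports as well as pulses. Wald's identity gives

$$
S_{k+1}\le\frac{2S_k+mS_j+\lceil2^{k/4}\rceil}{1-2^{-k/50}} .
$$

From one level to the next, $\max_{l\le k}2^{-l}S_l$ therefore grows by at most a factor $1+O(2^{-k/50})$. The product of these factors converges, so

$$
S_k\le C2^k.\tag{15}
$$

## IV. Dark-fringe homodyne detection

A *run* of level $k$ consists of one call, interrupted if it needs more than $N_k=\Lambda2^k$ input modes. The integer $\Lambda$ is chosen below. If a cat is obtained, we homodyne the quadrature $p$ conjugate to $t$ and define $\vartheta\in(-\pi,\pi]$ by $e^{i\vartheta}=-\zeta e^{2ip}$. The run gives an *alarm* if $|\vartheta|\le w$, where $w$ is a small constant. An interrupted run gives no alarm.

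For an arbitrary source, this is a two-outcome measurement on $N_k$ pulses. Let $\Omega$ be its alarm operator. Let $\Psi=|\nu\rangle^{\otimes N_k}$, and let $\Psi_{i,n}$ be the same state with pulse $i$ replaced by $|n\rangle$. We shall find constants $a>0$ and $k_1$ such that, for all $k\ge k_1$ and all $n\ne\nu$,

$$
\langle\Psi|\Omega|\Psi\rangle\le a,\qquad\frac1{N_k}\sum_{i=1}^{N_k}\langle\Psi_{i,n}|\Omega|\Psi_{i,n}\rangle\ge24a.\tag{16}
$$

### The fringes

For a wavefunction $F$, not necessarily normalized, let $Q(F)$ be the weight of its $p$ distribution in the alarm region. Consider

$$
F=\frac{g_+G(t-1)+\zeta g_-G(t+1)}{\sqrt2}
$$

with bounded real coefficients $g_\pm$. Its $p$ density is $|\hat G(p)|^2\,|g_+-g_-e^{i\vartheta}|^2/2$. The Gaussian $|\hat G|^2$ has variance $\kappa/4\to\infty$, so under it $\vartheta$ becomes uniformly distributed as $k\to\infty$. Integrating over $|\vartheta|\le w$ gives

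$$
Q(F)=\frac{(w-\sin w)(g_+^2+g_-^2)+(g_+-g_-)^2\sin w}{2\pi}+o(1).\tag{17}
$$

For the perfect source $g_\pm=1$ by Eq. (10), and hence

$$
\langle\Psi|\Omega|\Psi\rangle\le\frac{w^3}{6\pi}+o(1).\tag{18}
$$

### Survival of the probes

Starting from the top call, take its first attempt and select one of the two calls for a large input. Continue in this way down to level $2k_0$, and take the first attempt there. There are $2^{k-2k_0}$ such paths $\omega$.

Each path ends at one tested pulse. Its position $I_\omega$ in the pulse train is determined by the earlier outcomes, and different paths end at different pulses. Let $E_\omega$ be the event that every attempt along the path succeeds and the run is not interrupted. On $E_\omega$, the corresponding probe is part of the final cat.

For the perfect source, condition on the values $\alpha,y$ of this probe and ignore the interruption for the moment. The lowest attempt succeeds with probability at least $p_0$. The property proved in Sec. III allows any input distribution with $\mathbb E\Delta^2\le3^k$, so it can be applied successively under this conditioning. All the attempts along the path thus succeed with probability at least $0.9p_0$.

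On this event the cost is that of the calls branching off the path, plus $O(2^{k/4})$. These calls are independent of $\alpha$ and $y$, and their mean total cost is $O(2^k)$ by Eq. (15). By Markov's inequality we can fix $\Lambda$ so that

$$
\Pr(E_\omega\mid\alpha,y)\ge p_0/2.\tag{19}
$$

### Response to one faulty pulse

Now let pulse $i$ be $|n\rangle$, and consider the records for which $I_\omega=i$ and $E_\omega$ occurs. By Eq. (4), the density of $\alpha$ becomes $\|A_\alpha|n\rangle\|^2$, and the probe wavefunction $\varphi_\alpha$ is replaced by a unit vector $\chi\in\mathcal P$.

Every later operation on the probe, up to the final detection, restricts a joint wavefunction to a hyperplane. Relative to the perfect source, the final wavefunction $f$ is therefore multiplied by $g=\chi/\varphi_\alpha$. This factor is evaluated at $y+z(t)$ or $y-z(t)$, where $z$ is the affine function of the probe in Eq. (7). The norm of $fg$ accounts for the changed probability of the record. Writing $\Pr_{i,n}$ for probabilities under $\Psi_{i,n}$, we obtain

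$$
\sum_i\Pr\nolimits_{i,n}(\text{alarm},E_\omega,I_\omega=i)=\int\|A_\alpha|n\rangle\|^2\;\mathbb E\big[\mathbf 1_{E_\omega}Q(fg)\,\big|\,\alpha\big]\,d^2\alpha,\tag{20}
$$

where the expectation refers to the perfect source.

On $J_d$, the factor $g$ and its derivative are uniformly bounded. Outside $J_d$, multiplication by $g$ replaces the term $-\ln\varphi_\alpha^2$ in $U$ by $-\ln\chi^2$. This term is also uniformly bounded below, so the tail estimate in Eq. (8) still applies. Consequently $fg$ is within $o(1)$ in $L^2$ of the function $F$ above, with $g_\pm$ equal to the values of $g$ at $t=\pm1$. All these errors are uniform in $n$, $\alpha$ and the record.

With probability at least $1/(3\nu+1)$, the chosen offset is one for which Eq. (6) holds. By Eqs. (17) and (19), the expectation in Eq. (20) is then at least $c\|\chi_\perp\|^2\sin w-o(1)$. By Eq. (5), the integral is at least $c\sin w-o(1)$.

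For fixed $i$, the events $I_\omega=i$ are disjoint. Summing Eq. (20) over the paths therefore gives

$$
\frac1{N_k}\sum_i\langle\Psi_{i,n}|\Omega|\Psi_{i,n}\rangle\ge c_1\sin w-o(1),
$$

with $c_1>0$ independent of $w$, $k$ and $n$. Faults in the other pulses need no analysis, since they contribute nonnegative terms.

Choose $w\in(0,1)$ with $c_1\sin w\ge25w^3$, put $a=w^3$, and take $k_1$ large. Together with Eq. (18), this proves Eq. (16).

## V. Quantum state reconstruction

### The certified error bar

Let $P_k$ be the alarm probability for the actual source. Keeping only the terms of $\rho^{\otimes N_k}$ with exactly one wrong photon number gives a lower bound. The probability of any wrong photon number is at most $N_k\varepsilon$, which gives an upper bound. By Eq. (16),

$$
24aN_k\varepsilon(1-\varepsilon)^{N_k-1}\le P_k\le a+N_k\varepsilon .
$$

Since $(1-1/N_k)^{N_k-1}>1/3$, it follows that

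$$
P_k\le2a\ \text{ if }N_k\varepsilon\le a,\qquad P_k\ge4a\ \text{ if }\tfrac12\le N_k\varepsilon\le1.\tag{21}
$$

Large infidelities are handled by ordinary homodyning. The pattern function [1,2]

$$
f_{\nu\nu}(x)=\int_0^\infty s\,e^{-s^2/4}L_\nu(s^2/2)\cos(sx)\,ds,
$$

with $L_\nu$ the Laguerre polynomial, is bounded and has mean $1-\varepsilon$. Put $\varepsilon_1=1/N_{k_1}$. By Hoeffding's inequality, $O(\ell)$ pulses determine $\varepsilon$ to within $\varepsilon_1/3$, except with probability $\delta/2$. If the result exceeds $2\varepsilon_1/3$, we return $\bar\varepsilon=1$, which satisfies Eq. (1). Otherwise we know that $\varepsilon\le\varepsilon_1$.

In the second case we perform

$$
R_k=\lceil(\ell+k_2-k+2)/a^2\rceil
$$

runs at each level $k_1\le k\le k_2$. These use $\sum_kR_kN_k=O(\ell N_{k_2})$ pulses. We take $k_2$ as large as the available pulses allow, so that $N_{k_2}\ge cN/\ell$. If $N$ is too small even for $k_2=k_1$, then $N=O(\ell)$ and $\bar\varepsilon=1$ already satisfies Eq. (1).

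By Hoeffding's inequality and a union bound, all the alarm frequencies differ from the $P_k$ by less than $a$, except with probability at most $\sum_k2e^{-2R_ka^2}<\delta/2$. Let $k_*$ be the lowest level whose frequency exceeds $3a$, or $k_*=k_2$ if there is none. We return $\bar\varepsilon=1/N_{k_*}$.

If $\varepsilon$ exceeded $\bar\varepsilon$, some level $k_1\le k<k_*$ would have $1/2<N_k\varepsilon\le1$. By Eq. (21) its frequency would exceed $3a$, a contradiction. Hence $\varepsilon\le\bar\varepsilon$.

If the frequency at $k_*$ exceeds $3a$, then Eq. (21) gives $\bar\varepsilon<\varepsilon/a$. Otherwise $\bar\varepsilon=1/N_{k_2}\le C\ell/N$. This proves Eq. (1).

The phase-averaged state is at trace distance $\varepsilon$ from $|\nu\rangle$. We have thus also certified its whole photon-number distribution to within $\bar\varepsilon$ in total variation, and its Wigner function to within $2\bar\varepsilon/\pi$ at every point.

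### Estimation of the efficiency

Suppose that $\tau$ is known, so that $P_k(\varepsilon)$ is a known polynomial. Equation (16) gives $P_k'(0)\ge23aN_k$. Differentiating $\rho^{\otimes N_k}$ twice gives $|P_k''|\le2N_k^2$. Therefore

$$
P_k'(\varepsilon)\ge21aN_k\qquad\text{for }N_k\varepsilon\le a.\tag{22}
$$

Use half of the pulses to obtain $\bar\varepsilon$ with failure probability $\delta/2$, and increase it to $\ell/N$ if it is smaller. If $N_{k_1}\bar\varepsilon>a$, use the pattern function on the other half. Its error $O(\sqrt{\ell/N})$ is then $O(\sqrt{\bar\varepsilon\ell/N})$.

Otherwise take the largest $k$ with $N_k\bar\varepsilon\le a$, and perform $R=\lfloor N/(2N_k)\rfloor\ge1$ further runs. Choose $\hat\varepsilon\in[0,\bar\varepsilon]$ so that $P_k(\hat\varepsilon)$ is closest to the observed frequency. Except with probability $\delta/2$, Eq. (22) and Hoeffding's inequality give

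$$
|\hat\varepsilon-\varepsilon|\le\frac{C}{N_k}\sqrt{\frac\ell R}\le C\sqrt{\frac{\bar\varepsilon\ell}{N}} .
$$

In both cases, Eq. (2) follows from Eq. (1). For the model of Ref. [5] we have $\varepsilon=1-\eta$. When $\eta\ge1/2$, Eq. (2) has the same order as the binomial error of an ideal photon counter.

### Comparison with other measurements

Suppose that a procedure returns a valid upper bound with confidence $1-\delta$, and that for the perfect source this bound is below $\varepsilon_0$ with probability at least $1-\delta$. It then distinguishes $|\nu\rangle$ from every state of infidelity $\varepsilon_0$, with both error probabilities at most $\delta$. We bound the number of pulses this requires in three settings.

*Arbitrary measurements.* A mixture of $|\nu\rangle$ with weight $\varepsilon_0$ of vacuum emits $N$ perfect pulses with probability $(1-\varepsilon_0)^N$. Thus $(1-\varepsilon_0)^N(1-\delta)\le\delta$, which is the familiar bound [9]

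$$
N\ge\frac{\ln[(1-\delta)/\delta]}{-\ln(1-\varepsilon_0)}.\tag{23}
$$

Equation (1) attains this up to a constant factor for $\varepsilon_0\le1/2$.

*Pulse-by-pulse Gaussian measurements, for $\nu=1$.* Let each pulse be measured separately, with measurement operators that are mixtures of projectors onto pure Gaussian states. The choice may depend on all earlier outcomes, and infinite squeezing is allowed. This class includes homodyne and heterodyne detection, and hence the methods of Refs. [1–8] applied to a single-photon source.

Refining a measurement can only help, so let each outcome correspond to one Gaussian vector $|\Gamma\rangle$. We can write

$$
\langle\Gamma|e^{z\hat a^\dagger}|0\rangle=\langle\Gamma|0\rangle\,e^{Xz-\mu z^2/2},\qquad|\mu|\le1 .
$$

Relative to the vacuum outcome distribution $\Pi_0$, the distribution $\Pi_n$ for the state $|n\rangle$ then has density $|H_n|^2/n!$, where

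$$
H_1=X,\qquad H_3=X^3-3\mu X,\qquad H_5=X^5-10\mu X^3+15\mu^2X .
$$

Normalization gives $\|H_n\|=\sqrt{n!}$ in $L^2(\Pi_0)$. The identity $H_3^2/H_1=H_5+4\mu H_3+6\mu^2H_1$ now yields

$$
\int\Big(\frac{d\Pi_3}{d\Pi_1}\Big)^2d\Pi_1=\frac{\|H_3^2/H_1\|^2}{36}\le\frac{(\sqrt{120}+4\sqrt6+6)^2}{36}<20 .
$$

For the state $(1-\varepsilon_0)|1\rangle\langle1|+\varepsilon_0|3\rangle\langle3|$, the chi-squared divergence from $\Pi_1$ is thus at most $19\varepsilon_0^2$. The same bound holds for the relative entropy, which adds over the pulses by the chain rule. A test with errors at most $\delta$ needs a total relative entropy of at least $(1-2\delta)\ln[(1-\delta)/\delta]$. Therefore

$$
N\ge\frac{(1-2\delta)\ln[(1-\delta)/\delta]}{19\,\varepsilon_0^2}.\tag{24}
$$

Joint processing of different pulses is thus necessary for the quadratic gain.

*The vacuum as target.* A thermal state with mean photon number $\bar n=\varepsilon_0/(1-\varepsilon_0)$ has infidelity $\varepsilon_0$ with the vacuum. Both states have positive Wigner functions. Any Gaussian scheme, even a collective and adaptive one, can therefore be simulated from one Wigner sample per pulse [25]. The relative entropy of these samples is $2\bar n-\ln(1+2\bar n)\le2\bar n^2$. Of order $\varepsilon_0^{-2}$ pulses are then necessary, so the restriction $\nu\ge1$ cannot be removed.

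### Detector efficiency

So far the detectors have been ideal. A loss common to all of them commutes with the passive network and leaves vacuum inputs unchanged, so it can be moved to the source. Equations (1) and (2) then hold for the attenuated state. This is also the convention of Ref. [5], where $\eta$ includes the detector efficiency.

## VI. Conclusions

We have shown that passive optics and adaptive homodyne detection certify any Fock state $|\nu\rangle$ with $\nu\ge1$ from $O(\varepsilon_0^{-1}\ln(1/\delta))$ pulses. This order is optimal among all quantum measurements. For the single photon it is quadratically better than any pulse-by-pulse Gaussian method. The same apparatus estimates the efficiency of a good source with the precision scaling of photon counting. The key step is the growth of a cat state at linear cost, with homodyne conditioning alone.

These are statements about scaling. They assume independent, identically prepared pulses, together with lossless and phase-stable storage during feed-forward. The constants in our proof are very large, and we claim no practical gain at the efficiency of Ref. [5]. It remains open whether a small network can deliver a useful part of the advantage, and whether a fixed interferometer can reach Eq. (1) without feed-forward.
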